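\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HHom}{\mathcal{H}om}

\title[Total $p$-differentials by a change of generators]{Total $p$-differentials and Deligne--Illusie classes by a change of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dupuy, Katz, Rabinoff, and Zureick-Brown showed that the total $p$-differentials of a smooth scheme over $W_2(\bk)$ form an extension whose splittings are the lifts of Frobenius and whose class is the negative of the Deligne--Illusie class. We obtain the sheaf, the extension, its splittings, and its class from one change of generators in the presentation that defines total $p$-differentials.
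\end{abstract}

\maketitle

\section{Introduction}

Following Joyal \cite{Joy} and Buium \cite{Bui}, one records a lift of Frobenius $\phi$ by its \textbf{$p$-derivation}
\[\delta_\phi a=\frac{\phi(a)-a^p}{p}.\]
The sum rule for $\delta_\phi$ has an inhomogeneous term. Dupuy, Katz, Rabinoff, and Zureick-Brown \cite{DKRZB} made the rule linear by multiplying that term by the value of the operator at $p$. The universal solutions of the resulting equations are the \textbf{total $p$-differentials}. For a smooth scheme $X$ over $W_2(\bk)$ with closed fiber $X_0$, the main result of \cite{DKRZB} is that these form an extension
\[0\longrightarrow\cO_{X_0}\xrightarrow{\ \alpha\ }\Omega_X^{1,\tot}\xrightarrow{\ \beta\ }F_{X_0}^*\Omega^1_{X_0}\longrightarrow0\]
whose splittings are the lifts of Frobenius, and whose class $\kappa$ is the negative of the class $h$ of Deligne and Illusie \cite{DI}. The connecting map, an arithmetic analogue of the Gauss--Manin connection, is cup product with $\kappa$.

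The proof in \cite{DKRZB} prepares the comparison of $\kappa$ with $h$ in four steps. It identifies the cokernel of $\alpha$, matches left inverses of $\alpha$ with lifts of Frobenius in both directions, deduces that $\alpha$ is injective, and glues the modules into a sheaf. The first and last steps are stated there without proof; separate arguments for them are given by Saito \cite[\S2]{Sai}. Shimada \cite{Shi} has recently extended the theory to singular schemes, and his comparison with $h$ in the smooth case follows that of \cite{DKRZB}.

The purpose of this note is to replace all four steps by the substitution
\[z_a=d^{\tot}a-(\delta_\phi a)\,d^{\tot}p,\]
where $\phi$ is a local lift of Frobenius. It turns the presentation of $\Omega_X^{1,\tot}$ into the standard presentation of $\cO_{X_0}\oplus F_{X_0}^*\Omega^1_{X_0}$. Exactness and the sheaf property are then visible, and the splittings and the class are read off from the way $z_a$ depends on $\phi$. We need no interpolated Witt rings, no extension of total $p$-derivations to localizations, and no verification that a left inverse of $\alpha$ gives a ring homomorphism.

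The expression $z_a$ is not new. It appears in \cite[\S3]{DKRZB} as the formula for a section of the sequence, once that sequence has been constructed. Hochster and Jeffries \cite[\S3]{HJ} use the same subtraction to compare two base rings, and Mao \cite[Theorem~1.3]{Mao} proves a derived form of the resulting direct sum decomposition for $\delta$-rings. Our contribution is to make the substitution first, in the presentation, where it does the work of the preparatory steps. The concluding subtractions of local sections are the same as in \cite{DKRZB}. No result of these papers is assumed.

\section{Total $p$-differentials}

\subsection{Generators and relations}

Let $\bk$ be a field of characteristic $p>0$, and let $R=W_2(\bk)$, with Frobenius $\phi_R$. For a flat $R$-algebra $A$, put $A_0=A\otimes_R\bk$. In Witt coordinates,
\[p\cdot(r_0,r_1)=(0,r_0^p),\qquad \phi_R(r)-r^p=p\cdot(r_1,0)\quad\text{for } r=(r_0,r_1).\]
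By the first formula and flatness, multiplication by $p$ is an isomorphism $A_0\to pA$. Division by $p$ will mean its inverse. Put
\[\theta(r)=\frac{\phi_R(r)-r^p}{p}\in\bk,\qquad C_p(x,y)=\frac{x^p+y^p-(x+y)^p}{p}\in\mathbb{Z}[x,y],\]
and note that $\theta(p)=1$.

By definition, $\Omega^{1,\tot}_A$ is the $A_0$-module with generators $d^{\tot}a$ for $a\in A$ and relations
\begin{equation}\label{e:tot}
\begin{aligned}
d^{\tot}(a+b)&=d^{\tot}a+d^{\tot}b+C_p(a,b)\,e,\\
d^{\tot}(ab)&=a^p\,d^{\tot}b+b^p\,d^{\tot}a,\\
d^{\tot}r&=\theta(r)\,e
\end{aligned}
\end{equation}
for $a,b\in A$ and $r\in R$, where $e=d^{\tot}p$. We may equally treat $e$ as an additional generator, because the third relation for $r=p$ already says that $e=d^{\tot}p$.

Let $G_A=F_{A_0}^*\Omega^1_{A_0/\bk}$ be the pullback by absolute Frobenius. It is the base change of $\Omega^1_{A/R}$ along $A\to A_0$, $a\mapsto a^p$. So it has generators $Da=da\otimes1$ for $a\in A$ and relations
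\begin{equation}\label{e:kahler}
D(a+b)=Da+Db,\qquad D(ab)=a^pDb+b^pDa,\qquad Dr=0.
\end{equation}
The maps $\alpha\colon A_0\to\Omega_A^{1,\tot}$ and $\beta\colon\Omega_A^{1,\tot}\to G_A$ are given by $\alpha(1)=e$ and $\beta(d^{\tot}a)=Da$.

\subsection{Lifts of Frobenius}\label{s:lifts}

A \emph{lift of Frobenius} on $A$ is a ring endomorphism $\phi$ extending $\phi_R$ such that $\phi(a)\equiv a^p\pmod{pA}$. (If $\bk$ is perfect, then $A/pA=A_0$. In general, this is the congruence needed to define $\delta_\phi\colon A\to A_0$.) We recall the three standard facts on which the definition of the Deligne--Illusie class rests \cite[\S2]{DI}. Each holds because $(pA)^2=0$.
\begin{enumerate}
\item[(a)] \emph{If $A$ is smooth over $R$, a lift exists.} Apply the infinitesimal lifting property to the $\phi_R$-semilinear homomorphism $A\to A/pA$, $a\mapsto a^p$.
\item[(b)] \emph{A lift restricts to every open subscheme.} Indeed, $\phi(s)-s^p$ is nilpotent, so $\phi$ extends uniquely to each $A[1/s]$, where it is again a lift.
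\item[(c)] \emph{If $\phi$ is a lift, the lifts are exactly the maps $\phi+p\,\xi D$, each for a unique $A_0$-linear $\xi\colon G_A\to A_0$.} Indeed, for a function $\eta\colon A\to A_0$, the map $\phi+p\eta$ is a ring homomorphism extending $\phi_R$ exactly when $\eta$ satisfies \eqref{e:kahler}.
\end{enumerate}

\subsection{The change of generators}

\begin{proposition}\label{p:change}
Let $\phi$ be a lift of Frobenius on a flat $R$-algebra $A$. There is an isomorphism
\[A_0\oplus G_A\xrightarrow{\ \sim\ }\Omega^{1,\tot}_A,\qquad (1,0)\mapsto e,\qquad (0,Da)\mapsto d^{\tot}a-(\delta_\phi a)\,e.\]
Under it, $\alpha$ is the inclusion of the first summand and $\beta$ is the projection to the second.
\end{proposition}

\begin{proof}
Write $\delta=\delta_\phi$. Insert $\phi(a)=a^p+p\,\delta a$ into the statement that $\phi$ is additive, is multiplicative, and extends $\phi_R$. Dividing by $p$ gives
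\[\delta(a+b)=\delta a+\delta b+C_p(a,b),\qquad \delta(ab)=a^p\delta b+b^p\delta a,\qquad \delta r=\theta(r).\]
The free module on $e$ and the symbols $d^{\tot}a$ also has the basis consisting of $e$ and the elements $z_a=d^{\tot}a-(\delta a)e$. Subtracting $e$ times the three identities above from \eqref{e:tot} expresses the relations in this basis:
\[z_{a+b}=z_a+z_b,\qquad z_{ab}=a^pz_b+b^pz_a,\qquad z_r=0.\]
These are the relations \eqref{e:kahler}, and $e$ does not occur in them. This gives the isomorphism. Finally, $\alpha(1)=e$, $\beta(e)=0$, and $\beta(z_a)=Da$.
\end{proof}

\section{The extension and its class}

Let $X$ be smooth over $R$. We identify the underlying spaces of $X$ and $X_0$, and write
\[\cG=F_{X_0}^*\Omega^1_{X_0/\bk},\qquad \cT=\HHom(\cG,\cO_{X_0})=F_{X_0}^*TX_0.\]
Cover $X$ by affine opens $U_i$ with lifts of Frobenius $\phi_i$. By \S\ref{s:lifts}, there are unique sections $h_{ij}\in\cT(U_i\cap U_j)$ with
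\[\phi_i=\phi_j+p\,h_{ij}D.\]
The \emph{Deligne--Illusie class} is $h=[h_{ij}]\in H^1(X_0,\cT)$.

For an extension of $\cG$ by $\cO_{X_0}$, a \emph{splitting} is a linear section of the map to $\cG$. As in \cite{DKRZB}, the class of the extension in $\Ext^1(\cG,\cO_{X_0})=H^1(X_0,\cT)$ is $[\sigma_i-\sigma_j]$, for any choice of local splittings $\sigma_i$.

\begin{theorem}[{\cite[\S2 and Theorem~3.2]{DKRZB}}]\label{t:main}
Let $X$ be smooth over $R$.
\begin{enumerate}
\item The modules $\Omega^{1,\tot}_{\cO(U)}$, for $U\subset X$ affine open, form a locally free sheaf $\Omega_X^{1,\tot}$ on $X_0$, and the sequence
\begin{equation}\label{e:fundamental}
0\longrightarrow\cO_{X_0}\xrightarrow{\ \alpha\ }\Omega_X^{1,\tot}\xrightarrow{\ \beta\ }\cG\longrightarrow0
\end{equation}
is exact.
\item Lifts of Frobenius on $X$ correspond bijectively to splittings of \eqref{e:fundamental}.
\item The class $\kappa$ of \eqref{e:fundamental} satisfies $\kappa=-h$.
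\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ be any affine open. Choose a lift $\phi$ on $U$, and apply Proposition~\ref{p:change} to its restriction to each affine open $V\subset U$. The isomorphisms commute with restriction, since $d^{\tot}$, $D$, and $\delta_\phi$ do. They identify $V\mapsto\Omega^{1,\tot}_{\cO(V)}$ with the locally free sheaf $\cO_{X_0}\oplus\cG$ on $U$, and \eqref{e:fundamental} with the split sequence. This proves (1).

The splitting so obtained is $\sigma_\phi(Da)=d^{\tot}a-(\delta_\phi a)e$. Replacing $\phi$ by $\phi+p\,\xi D$ adds $\xi D$ to $\delta_\phi$, so
\begin{equation}\label{e:shift}
\sigma_{\phi+p\,\xi D}=\sigma_\phi-\alpha\xi.
\end{equation}
As $\xi$ runs through $\cT(U)$, the map $\phi+p\,\xi D$ runs once through the lifts on $U$, and $\sigma_\phi-\alpha\xi$ runs once through the splittings. Hence $\phi\mapsto\sigma_\phi$ is an isomorphism from the sheaf of lifts to the sheaf of splittings, which proves (2). Taking $\phi=\phi_j$ and $\xi=h_{ij}$ in \eqref{e:shift} gives $\sigma_{\phi_i}-\sigma_{\phi_j}=-\alpha h_{ij}$, which proves (3).
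\end{proof}

\begin{remark}
The left inverse of $\alpha$ with kernel $\sigma_\phi(\cG)$ sends $d^{\tot}a$ to $\delta_\phi a$, so the bijection in (2) is the one in \cite{DKRZB}. The hypothesis $p>2$ made there has not been used.
\end{remark}

\section{The Gauss--Manin homomorphism}

The \emph{arithmetic Gauss--Manin homomorphism} is the connecting map
\[\nabla\colon H^0(X_0,\cG)\longrightarrow H^1(X_0,\cO_{X_0})\]
of \eqref{e:fundamental}. With the \v{C}ech convention used above, $\nabla\omega=[\omega_i-\omega_j]$ for any local preimages $\omega_i$ of $\omega$ under $\beta$.

\begin{theorem}[{\cite[Theorem~4.1]{DKRZB}}]
For $\omega\in H^0(X_0,\cG)$, we have
\[\nabla\omega=\kappa\cup\omega=-h\cup\omega.\]
\end{theorem}

\begin{proof}
Take $\omega_i=\sigma_{\phi_i}(\omega)$. By \eqref{e:shift}, $\nabla\omega=[-h_{ij}(\omega)]=-h\cup\omega$, and $-h=\kappa$ by Theorem~\ref{t:main}.
\end{proof}

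\end{document}
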